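\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}
\def\ef{\mathbb{F}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{The non-existence of $[[14,3,5]]$ and three further quantum stabilizer codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the smallest open existence problem for binary stabilizer codes by showing that the parameters $[[14,3,5]]$ cannot occur. We also exclude $[[27,15,5]]$, $[[28,14,6]]$ and $[[28,11,7]]$. The proofs cover impure codes and use no computer.
\end{abstract}

\section{Introduction}
\label{introsection}

Bierbrauer, Marcugini and Pambianco~\cite{BMP} used geometry and computer searches to exclude a $[[13,5,4]]$ stabilizer code. This closed the last gap up to length $13$ in the table of optimal parameters. The smallest undecided case has since been $[[14,3,5]]$. We decide it, together with three longer cases:

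\begin{Theorem}
\label{maintheorem}
No binary quantum stabilizer code, pure or impure, has parameters
$$[[14,3,5]],\qquad [[27,15,5]],\qquad [[28,14,6]]\qquad\mbox{or}\qquad [[28,11,7]].$$
\end{Theorem}

The first case was left open in Table~III of Calderbank, Rains, Shor and Sloane~\cite{CRSS}, and it is posed as a research problem in~\cite{BCH}. Ball, G\"unay, Simoens and Vilar~\cite{BGSV} report it as still open in November 2026, and give computational evidence for non-existence from a partial search. The semidefinite programming bounds of Angl\`es Munn\'e and Huber~\cite{AH} exclude $[[17,6,5]]$. For length $14$ and distance $5$ they bound the dimension of the code space by $9$, whereas a $[[14,3,5]]$-code has dimension $8$. To our knowledge the other three cases have also been undecided since~\cite{CRSS}.

We work in the symplectic setting of~\cite{CRSS}. A {\bf word} is an element of $(\ef_2^2)^n$, and $\langle u,v\rangle=\sum_i\det(u_i,v_i)$. The weight $\wt(v)$ is the number of nonzero entries $v_i\in\ef_2^2$, and the distance of $u$ and $v$ is $\wt(u+v)$.

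\begin{Definition}
Let $k>0$. An $[[n,k,d]]$-code is a binary subspace $C\subseteq C^{\perp}$ of dimension $r=n-k$ which contains all words of $C^{\perp}$ of weight less than $d$. It is {\bf pure} if $0$ is the only such word.
\end{Definition}

\begin{Definition}
The {\bf letters} of a word $v$ are the pairs $(i,v_i)$ with $v_i\neq 0$.
\end{Definition}

There are $3n$ possible letters. Two words $u,v$ with $\ell$ common letters have distance at most $\wt(u)+\wt(v)-2\ell$.

Codes $[[14,3,4]]$, $[[27,15,4]]$ and $[[28,14,5]]$ are known from~\cite{CRSS}, and a $[[28,11,6]]$-code is obtained from Tonchev's $[[28,12,6]]$-code~\cite{Tonchev}. Moreover $(n,k)=(14,3)$ was the only undecided entry of length $14$ or $15$ in the tables~\cite{CRSS,Grassl}. Together with~\cite{BMP} this gives:

\begin{Corollary}
For $(n,k)=(14,3),(27,15),(28,14),(28,11)$ the largest distance of a binary stabilizer code is $4,4,5,6$, respectively. The optimal parameters are now determined for all lengths $n\leq 15$.
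\end{Corollary}

Our starting point is the linear programming method with shadow constraints of~\cite{CRSS,Rains}. Integrality arguments are also used in~\cite{CRSS}, for instance against pure $[[12,1,5]]$-codes. We add two ingredients, both with classical antecedents. The first is that short words of the shadow form a packing. Conway and Sloane~\cite{CS} used this for binary self-dual codes; here it has to be adapted to impure codes, where the packing property holds only modulo $C$. The second is a Reed--Muller restriction on the weights modulo $4$, of the type used for binary codes by Brouwer~\cite{Brouwer} and Simonis~\cite{Simonis}.

Section~\ref{shadowsection} sets up the equations. Sections~\ref{impuresection} and~\ref{specialsection} deal with $[[14,3,5]]$, and the last two sections with the longer codes.

\section{The shadow of the code}
\label{shadowsection}

Let $C$ be an $[[n,k,d]]$-code with $d\geq 3$. A check in one coordinate shows
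\begin{equation}
\label{parity}
\wt(u+v)\equiv\wt(u)+\wt(v)+\langle u,v\rangle\pmod 2 .
\end{equation}
Hence the parity of the weight is a linear function on $C$.

\begin{Definition}
The {\bf shadow} $\Sigma$ of $C$ is the set of words $s$ such that $\langle s,c\rangle\equiv\wt(c)\pmod 2$ for all $c\in C$. Two shadow words are {\bf equivalent} if their sum is in $C$. The numbers of words of weight $i$ in $C$, $C^{\perp}$ and $\Sigma$ are denoted by $A_i$, $B_i$ and $S_i$.
\end{Definition}

The shadow is a coset of $C^{\perp}$. We have $A_0=B_0=1$ and $B_i=A_i$ for $i<d$. If all weights in $C$ are even, then $\Sigma=C^{\perp}$ and $S_0=1$. Otherwise $S_0=0$.

\begin{Lemma}
\label{basiclemma}
Shadow words at distance less than $d$ are equivalent. Equivalent shadow words have weights of the same parity. Further, $S_1\leq 1+A_1+A_2$.
\end{Lemma}
\begin{proof}
The sum of two shadow words is in $C^{\perp}$, which gives the first claim. The second follows from~(\ref{parity}) and the definition of $\Sigma$. For the third, add a fixed shadow word of weight $1$ to all shadow words of weight $1$. The results are distinct words of $C$ of weight at most $2$.
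\end{proof}

We use the MacWilliams and shadow identities in the following form.

\begin{Lemma}
\label{momentlemma}
Let $f$ be a polynomial of degree $t\leq n$. Define $\varphi_j$ and $\hat f_i$ by
$$2^{r-1}f(z)=\sum_{j=0}^t4^j\varphi_j\binom zj,\qquad
\hat f_i=\sum_{j=i}^t\varphi_j\binom{n-i}{j-i}.$$
Then
$$\sum_{w\ {\rm even}}f(n-w)A_w=\sum_{i=0}^t\hat f_i\,(B_i+S_i),\qquad
\sum_{w\ {\rm odd}}f(n-w)A_w=\sum_{i=0}^t\hat f_i\,(B_i-S_i).$$
\end{Lemma}
\begin{proof}
Let $J$ be a set of $j$ coordinates. The sum of $(-1)^{\langle v,c\rangle}$ over all $v$ with support in $J$ is $4^j$ if $c$ vanishes on $J$, and $0$ otherwise. Summing over $c\in C$ and over all $J$ we obtain
\begin{equation}
\label{moments}
\sum_w\binom{n-w}{j}A_w=\frac{2^r}{4^j}\sum_{i\leq j}\binom{n-i}{j-i}B_i .
\end{equation}
Now repeat this with an additional factor $(-1)^{\wt(c)}$. The sum of $(-1)^{\wt(c)+\langle v,c\rangle}$ over $C$ is $2^r$ for $v\in\Sigma$ and $0$ otherwise. So~(\ref{moments}) also holds with $(-1)^wA_w$ and $S_i$ in place of $A_w$ and $B_i$. Take half the sum and half the difference of the two formulas, and use linearity in $f$.
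\end{proof}

The numbers $\varphi_j=2^{r-1-2j}\Delta^jf(0)$ are read off from the forward differences of $f$ at $0$. We list them in each application, so that the $\hat f_i$ can be checked directly.

\section{The impurity of a $[[14,3,5]]$-code}
\label{impuresection}

In this section and the next, $C$ is a $[[14,3,5]]$-code, so $r=11$.

\begin{Proposition}
\label{impureprop}
We have $A_1=A_2=A_3=0$ and $A_4=1$. The shadow satisfies $S_2\leq 1$ and $2S_2+S_3\geq 15$.
\end{Proposition}

The proof occupies the rest of the section. Apply Lemma~\ref{momentlemma} to the even weights with $f(z)=4\binom{z/2}{4}$, and to the odd weights with $g(z)=4\binom{(z-1)/2}{4}$. The coefficients are
$$\begin{array}{c|c|c}
 & \varphi_0,\dots,\varphi_4 & \mbox{transform, }i=0,\dots,4\\ \hline
f & 0,\ -40,\ 20,\ -6,\ 1 & 77,\ 38,\ 14,\ 5,\ 1\\
g & 1120,\ -280,\ 60,\ -10,\ 1 & 21,\ 6,\ 6,\ 1,\ 1
\end{array}$$
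and the two equations read
\begin{align*}
140+60A_2+20A_4+4A_6&=77(1+S_0)+38(A_1+S_1)+14(A_2+S_2)\\
&\qquad+5(A_3+S_3)+(A_4+S_4),\\
60A_1+20A_3+4A_5&=21(1-S_0)+6(A_1-S_1)+6(A_2-S_2)\\
&\qquad+(A_3-S_3)+(A_4-S_4).
\end{align*}
Add five times the second equation to the first and divide by $2$:
\begin{multline}
\label{first}
116A_1+8A_2+45A_3+7A_4+10A_5+2A_6\\
+14S_0+8S_2+2S_4=21+4S_1 .
\end{multline}
Add the two equations and divide by $2$:
\begin{multline}
\label{second}
21+8A_1+20A_2+7A_3+9A_4+2A_5+2A_6\\
=28S_0+16S_1+4S_2+2S_3 .
\end{multline}

\begin{Lemma}
\label{oddlemma}
$A_1=A_3=S_0=S_1=0$, and $A_4$ is odd.
\end{Lemma}
\begin{proof}
Substituting $S_1\leq 1+A_1+A_2$ in~(\ref{first}) gives $112A_1+45A_3\leq 25$. Hence $A_1=A_3=0$. Now~(\ref{first}), read modulo $2$, shows that $A_4$ is odd.

Suppose $S_0=1$. Then $\Sigma=C^{\perp}$, so $S_1=A_1=0$ and $S_4=A_4$. Equation~(\ref{first}) gives $14+9A_4\leq 21$, which is impossible for odd $A_4$. Thus $S_0=0$.

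Suppose $s\in\Sigma$ has weight $1$. By Lemma~\ref{basiclemma} each shadow word of weight at most $3$ differs from $s$ by a word of $C$ of weight at most $4$. Therefore $S_1+S_2+S_3\leq 1+A_2+A_4$. The right side of~(\ref{second}) is then at most
$$12S_1+4(S_1+S_2+S_3)\leq 16+16A_2+4A_4,$$
which is less than the left side.
\end{proof}

\begin{Lemma}
\label{packinglemma}
$S_2+S_3\leq 14+2(A_2+A_4+A_5+A_6)$.
\end{Lemma}
\begin{proof}
Let $X$ be the set of shadow words of weight $2$ or $3$. Inequivalent words of $X$ have distance at least $5$, so they have no common letter. Choose a representative of each equivalence class in $X$.

If all representatives have weight $3$, there are at most $42/3=14$ of them. If one has weight $2$, then the others have weight $3$ and their supports avoid its support. In that case there are at most $1+36/3=13$.

Every other word of $X$ has the form $y+c$, where $y$ is a representative and $c\in C$ is nonzero of weight at most $6$. As $A_1=A_3=0$, it suffices to show that for fixed $c$ at most two representatives $y$ satisfy $y+c\in X$.

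Pick a coordinate $i$ with $c_i\neq 0$. The set $\{y_i,y_i+c_i\}$ is one of the two cosets of $\{0,c_i\}$ in $\ef_2^2$. Assume two different representatives $y,y'$ give the same coset. A nonzero element of this coset then yields a letter common to one of $y,y+c$ and one of $y',y'+c$. This is impossible, since these words are inequivalent.
\end{proof}

By Lemma~\ref{oddlemma} the right side of~(\ref{second}) equals $2S_2+2(S_2+S_3)$. Lemma~\ref{packinglemma} therefore gives
$$16A_2+5A_4\leq 7+2(S_2+A_5+A_6).$$
On the other hand~(\ref{first}) shows
$$2(S_2+A_5+A_6)\leq 21-8A_2-7A_4 .$$
It follows that $24A_2+12A_4\leq 28$. As $A_4$ is odd, we must have $A_4=1$ and $A_2=0$. Now~(\ref{first}) gives $8S_2\leq 14$, and~(\ref{second}) gives $2S_2+S_3=15+A_5+A_6$. This proves Proposition~\ref{impureprop}.

\section{Excluding a single word of weight $4$}
\label{specialsection}

\begin{Proposition}
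\label{prop14}
A $[[14,3,5]]$-code does not exist.
\end{Proposition}

By Proposition~\ref{impureprop}, $C^{\perp}$ has exactly one nonzero word $u$ of weight at most $4$. It lies in $C$ and has weight $4$. We count the letters of the shadow words of weight $3$.

\begin{Lemma}
\label{letterlemma}
At most one pair of distinct shadow words of weight $3$ has a letter in common, and such a pair has only one common letter.
\end{Lemma}
\begin{proof}
Let $\{x,y\}$ be such a pair. Then $x+y$ is a nonzero word of $C^{\perp}$ of weight at most $4$, so $x+y=u$. As $u$ has weight exactly $4$, the words $x$ and $y$ have just one common letter, and their remaining letters split the four letters of $u$ into two halves.

Let $\{x',y'\}$ be any pair of this kind. Its words also split the letters of $u$, so one of them, say $x'$, has a letter in common with $x$. Hence $x'=x$ or $x'=x+u=y$. Since $y'=x'+u$, the two pairs coincide.
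\end{proof}

Consequently the shadow words of weight $3$ contain at least $3S_3-1$ different letters.

Assume $S_2=0$. Then $3S_3-1\leq 42$, so $S_3\leq 14$.

Assume $S_2=1$, and let $s$ be the shadow word of weight $2$. By the parity statement of Lemma~\ref{basiclemma}, a shadow word of weight $3$ is not equivalent to $s$. It is therefore at distance at least $5$ from $s$, and its support avoids that of $s$. Only $36$ letters are available, so $S_3\leq 12$.

In both cases $2S_2+S_3\leq 14$. This contradicts Proposition~\ref{impureprop} and proves Proposition~\ref{prop14}.

\section{The parameters $[[27,15,5]]$ and $[[28,14,6]]$}
\label{cubicsection}

We need the following Reed--Muller restriction (compare~\cite{Brouwer,Simonis}).

\begin{Lemma}
\label{cubiclemma}
Let $C$ be a binary subspace of $(\ef_2^2)^n$ of dimension $r\geq 3$ in which all weights are even. Then at least $2^{r-3}$ words of $C$ have weight divisible by $4$.
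\end{Lemma}
\begin{proof}
Replace each entry $(a,b)$ by $(a,b,a+b)$. This doubles the weights and produces a binary code all of whose weights are multiples of $4$. View a basis $b_1,\dots,b_r$ of this code as a family of sets. For $x\in\{0,1\}^r$ the weight of $\sum x_ib_i$ is
$$\sum_{\emptyset\neq I\subseteq\{1,\dots,r\}}(-2)^{|I|-1}\Big|\bigcap_{i\in I}b_i\Big|\prod_{i\in I}x_i .$$
All coefficients are divisible by $4$. For $|I|=2$ this follows from $2|b_i\cap b_j|=|b_i|+|b_j|-|b_i+b_j|$. The coefficients with $|I|\geq 4$ are divisible by $8$. Hence $\wt(c)/2$ modulo $2$ is a polynomial $p$ of degree at most $3$ on $C$, with $p(0)=0$. The function $1+p$ is a nonzero word of the third order Reed--Muller code of length $2^r$, whose minimum weight is $2^{r-3}$ (see~\cite[Chapter~13]{MS}).
\end{proof}

\begin{Proposition}
\label{prop27}
A $[[27,15,5]]$-code does not exist.
\end{Proposition}
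\begin{proof}
Here $r=12$. For the even and the odd weights, respectively, we use
\begin{align*}
f(z)&=(z-3)(z-5)(z-9)(z-11)/192,\\
g(z)&=(z-4)(z-6)(z-8)(z-10)/192 .
\end{align*}
The coefficients are
$$\begin{array}{c|c|c}
 & \varphi_0,\dots,\varphi_4 & \mbox{transform, }i=0,\dots,4\\ \hline
f & 15840,\ -6760/3,\ 788/3,\ -22,\ 1 & 396,\ 26,\ 38/3,\ 2,\ 1\\
g & 20480,\ -2600,\ 276,\ -22,\ 1 & 356,\ 26,\ 26,\ 2,\ 1
\end{array}$$
Put $\theta(w)=f(27-w)$ for even $w$ and $\theta(w)=g(27-w)$ for odd $w$. As $f$ is nonnegative at odd integers and $g$ at even integers, $\theta(w)\geq 0$ for all $w$. The first values are
$$\theta(0),\dots,\theta(5)=792,\ 660,\ 1540/3,\ 420,\ 315,\ 252 .$$
Adding the two equations of Lemma~\ref{momentlemma} we obtain
$$792+\sum_{w\geq 1}\theta(w)A_w=752+52A_1+\tfrac{116}{3}A_2+4A_3+2A_4+40S_0-\tfrac{40}{3}S_2 .$$
For $1\leq w\leq 4$ the coefficient of $A_w$ is larger on the left than on the right, and $S_0\leq 1$. The equation therefore forces $S_0=1$, $A_1=\dots=A_4=0$ and $\theta(w)A_w=0$ for all $w\geq 1$. So $C$ is pure, all its weights are even, and its nonzero weights belong to $\{16,18,22,24\}$.

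Now sum $(z-5)(z-9)=2\binom z2-13z+45$ over $C$, where $z=27-\wt(c)$. By~(\ref{moments}),
$$396+12(A_{16}+A_{24})=2^{12}\Big(\frac{2\cdot 351}{16}-\frac{13\cdot 27}{4}+45\Big)=4608 .$$
Thus $A_{16}+A_{24}=351$, and exactly $352$ words of $C$ have weight divisible by $4$. Lemma~\ref{cubiclemma} requires at least $512$.
\end{proof}

\begin{Proposition}
\label{prop2814}
A $[[28,14,6]]$-code does not exist.
\end{Proposition}
\begin{proof}
We first show that such a code $C$ is pure. Keep $f,g,\theta$ and the numbers $\hat f_i,\hat g_i$ from the previous proof, and set $\hat f_{-1}=\hat f_5=\hat g_{-1}=\hat g_5=0$. Apply Lemma~\ref{momentlemma}, with $n=28$ and $r=14$, to $zf(z-1)$ and $zg(z-1)$.

Since $z\binom{z-1}{j-1}=j\binom zj$, the new coefficients $\varphi_j$ are $j$ times the old $\varphi_{j-1}$. Writing $j=(j-i)+i$ shows that the transform of $zf(z-1)$ is $(28-i)\hat f_i+i\hat f_{i-1}$, and likewise for $g$. The sum of the two equations is
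\begin{align*}
\sum_w(28-w)\theta(w)A_w&=21056+2156A_1+\tfrac{3328}{3}A_2+216A_3+64A_4+10A_5\\
&\qquad+1120S_0+40S_1-\tfrac{1040}{3}S_2-40S_3 .
\end{align*}
All terms on the left are nonnegative, and the term $w=0$ is $22176$. For $1\leq w\leq 5$ the coefficient of $A_w$ on the left exceeds that on the right by more than $5000$. With Lemma~\ref{basiclemma} we get
$$1120+5000(A_1+\dots+A_5)\leq 1120S_0+40S_1\leq 1160+40(A_1+A_2).$$
Hence $A_1=\dots=A_5=0$, and $C$ is pure.

Take the words of $C$ which vanish in the last coordinate, and delete that coordinate. As $B_1=0$, this gives a self-orthogonal code of length $27$ and dimension $12$. Its dual is obtained by deleting the last coordinate from $C^{\perp}$, so it has minimum weight at least $5$. We have found a $[[27,15,5]]$-code, contrary to Proposition~\ref{prop27}.
\end{proof}

\section{Completing the proof}
\label{endsection}

The last case is another packing argument, this time with pairs of letters.

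\begin{Proposition}
\label{prop2811}
A $[[28,11,7]]$-code does not exist.
\end{Proposition}

Let $C$ be such a code, so $r=17$. Use $f(z)=4\binom{(z-2)/2}{6}$ for the even weights and $g(z)=4\binom{(z-3)/2}{6}$ for the odd weights. The coefficients are
$$\begin{array}{c|rrrrrrr}
\mbox{index} & 0&1&2&3&4&5&6\\ \hline
\varphi\mbox{ for }f & 262144&-50752&8992&-1408&184&-18&1\\
\varphi\mbox{ for }g & 768768&-126656&18976&-2496&272&-22&1\\ \hline
\hat f & 2556&854&334&92&28&5&1\\
\hat g & 2212&-170&230&4&20&1&1
\end{array}$$
Add the two equations of Lemma~\ref{momentlemma} and divide by $4$:
\begin{align*}
\sum_w\binom{13-\lceil w/2\rceil}{6}A_w&=1192+171A_1+141A_2+24A_3+12A_4+\tfrac32A_5+\tfrac12A_6\\
&\qquad+86S_0+256S_1+26S_2+22S_3+2S_4+S_5 .
\end{align*}
The binomial coefficients on the left are nonnegative, including $\binom{-1}{6}=1$. For $\lceil w/2\rceil=0,\dots,5$ they are $1716,924,462,210,84,28$.

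Let $X$ be the set of shadow words of weight at most $5$. For $x\in X$ of weight $0,1,\dots,5$ put $\omega(x)=86,256,26,22,2,1$, respectively. The equation implies
\begin{equation}
\label{lower}
\begin{split}
\sum_{x\in X}\omega(x)\geq 524&+750(A_1+A_2)+200(A_3+\dots+A_6)\\
&+84(A_7+A_8)+28(A_9+A_{10}).
\end{split}
\end{equation}

Assume first that $X$ contains a word $s$ of weight at most $1$. By Lemma~\ref{basiclemma} each $x\in X$ equals $s+c$ for some $c\in C$ of weight at most $6$. If $\wt(c)\geq 3$, then $\wt(x)\geq 2$ and $\omega(x)\leq 26$. The left side of~(\ref{lower}) is therefore at most $256(1+A_1+A_2)+26(A_3+\dots+A_6)$, a contradiction.

So all words of $X$ have weight at least $2$, and $\omega$ decreases with the weight. Choose a representative of smallest weight in each equivalence class of $X$. Inequivalent words have distance at least $7$. In particular, two inequivalent words of $X$ never have two common letters. We obtain the following bounds.
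\begin{itemize}
\item At most one representative has weight at most $3$.
\item Representatives of weight $4$ have no common letter, so there are at most $84/4=21$ of them.
\item A representative of weight $5$ contains $10$ of the $9\binom{28}{2}=3402$ pairs of letters in different coordinates, so there are at most $340$ of them.
\end{itemize}
The representatives thus contribute at most $26+2\cdot 21+340=408$ to the sum in~(\ref{lower}).

For nonzero $c\in C$ let $R(c)$ be the set of representatives $y$ with $y+c\in X$, and put
$$\mu(c)=\sum_{y\in R(c)}\omega(y+c).$$
The remaining words of $X$ contribute $\sum_{c\neq 0}\mu(c)$, and $\mu(c)=0$ when $\wt(c)>10$.

\begin{Lemma}
\label{mulemma}
We have $\mu(c)\leq 408$ for every nonzero $c\in C$. If $\wt(c)\geq 3$, then $\mu(c)\leq 78$. If $\wt(c)\geq 9$, then $\mu(c)\leq 27$.
\end{Lemma}
\begin{proof}
For $y\in R(c)$ we have $\wt(y+c)\geq\wt(y)$, hence $\omega(y+c)\leq\omega(y)$. This gives the first bound.

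Let $\wt(c)\geq 3$ and fix three coordinates in the support of $c$. In each of them $y$ or $y+c$ is nonzero, so one of these two words has two letters in the chosen coordinates. There are $27$ such pairs of letters, and each occurs in at most one class of $X$. It follows that $|R(c)|\leq 27$.

At most one $y\in R(c)$ has $\wt(y+c)\leq 3$, because such a $y$ has weight at most $3$ itself. Hence $\mu(c)\leq 26+2\cdot 26=78$.

Finally $\wt(c)\leq 2\wt(y+c)$. If $\wt(c)\geq 9$, all the words $y+c$ therefore have weight $5$, and $\mu(c)=|R(c)|\leq 27$.
\end{proof}

Altogether
$$\sum_{x\in X}\omega(x)\leq 408+408(A_1+A_2)+78(A_3+\dots+A_8)+27(A_9+A_{10}),$$
which contradicts~(\ref{lower}). This proves Proposition~\ref{prop2811}. Theorem~\ref{maintheorem} follows from Propositions~\ref{prop14}, \ref{prop27}, \ref{prop2814} and~\ref{prop2811}.

\end{document}
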